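\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Anomalous Dynamics at the Quantum Critical Point]
{Hierarchical and Long-Range Models of Quantum Anharmonic Oscillators: Anomalous Dynamics at the Quantum Critical Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{82B27; 82B10}
\keywords{Quantum critical point; dynamical exponent; quantum crystal; transverse-field Ising chain; correlation inequalities}

\begin{abstract}
We study the ground state of interacting quantum anharmonic oscillators at the critical value of the coupling. The interaction decays as $d^{-1-\delta}$, $0<\delta<1$, where $d$ is the hierarchical distance or the usual distance on $\mathbb{Z}$. No parameter is assumed to be small. For $\delta<2/3$, the spectral gap of a block of $L$ particles is of order $L^{-\delta/2}$, and the Matsubara functions of the fluctuations converge to those of a harmonic system with a renormalized mass. For every $\delta\in(2/3,1)$ the dynamics is anomalous: the gap is $O(L^{-\delta/2-\eta})$ with $\eta>0$, and the renormalized coupling does not tend to zero. The last two results also hold for the long-range transverse-field Ising chain.
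\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Consider quantum oscillators with displacements $\qq_l$ and momenta $\mathfrak p_l$, placed at the sites of a countable metric space $(\LL,d)$ and described by the formal Hamiltonian
\begin{equation}\label{ham}
H=-\frac12\sum_{l,l'}J_{ll'}\qq_l\qq_{l'}
+\sum_l\Big[\frac{1}{2\mm}\mathfrak p_l^2+\frac a2\qq_l^2+b\qq_l^4\Big],
\qquad J_{ll'}=\frac{J}{[d(l,l')+1]^{1+\delta}} .
\end{equation}
Here $\mm,b,J>0$, $a\in\RR$ and $\delta\in(0,1)$. We treat both geometries considered by Dyson \cite{Dy}: the hierarchical lattice and the chain $\mathbb Z$.

For the hierarchical lattice with $\delta<1/2$, Albeverio, Kondratiev, Kozak and Kozitsky \cite{AKKK} showed that, for suitable parameters with $b$ small, there is a critical temperature at which the Matsubara functions of the block fluctuations converge to Gaussian moments. Their limit does not depend on time, so these critical fluctuations are classical. On the other hand, a small mass removes the critical point at all temperatures \cite{AKK}. The two regimes are expected to meet at zero temperature, at a \emph{quantum critical point}. There the time dependence survives in the limit, and the basic question is how time scales with length. The answer is expressed by the dynamical exponent $z$: the spectral gap of a block of $L$ sites should behave as $L^{-z}$.

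In the harmonic approximation, such a block has gap $L^{-\delta/2}$ and mean displacement of order $L^{-1/2+\delta/4}$. The quartic energy of this displacement is $L^{\delta-1}$, which is small compared with the gap exactly when $\delta<2/3$. One therefore expects $z=\delta/2$ for $\delta\le2/3$. For $\delta>2/3$, renormalization group calculations predict an interacting critical point with an anomalous exponent $z>\delta/2$, see \cite{DB,DTR,LFCD}. We prove (Theorem \ref{main}) that this dichotomy holds for all $\mm$, $a$, $b$ and in both geometries. At the critical coupling:

\smallskip
\begin{itemize}
\item[(a)] if $\delta<2/3$, the gap is of order $L^{-\delta/2}$, and the rescaled Matsubara functions converge to those of a harmonic ground state;
\item[(b)] if $\delta=2/3$, the fluctuations still grow with the harmonic exponent;
\item[(c)] if $2/3<\delta<1$, the gap and the variance of the fluctuations are smaller than their harmonic values by a power of $L$, and the renormalized coupling is bounded below on a positive proportion of scales.
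\end{itemize}
\smallskip

\noindent Claim (c) is the main result. It also holds for the transverse-field Ising model with the same interaction.

The long-range transverse-field chain has been studied extensively by nonrigorous methods. Besides the works just cited, see \cite{ST} for Monte Carlo estimates of $z$, \cite{Ro} for an expansion near the short-range regime, and \cite{Mo} for the hierarchical version. Rigorous work on related quantum critical points has dealt with solvable models, such as the self-consistent anharmonic crystal \cite{VZ}, and with the mean-field behaviour of the susceptibility in high dimensions \cite{Bj,KS}. Claim (a) is a quantum counterpart of the triviality theorems for classical long-range ferromagnets \cite{Pa}, with the limit identified. To our knowledge, the anomaly in (c) had not been proved for any $\delta\in(2/3,1)$ in either geometry, even for $\delta$ close to $2/3$.

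In case (c) we do not prove that $z$ or a scaling limit exists, and the gain in the exponent is not explicit. Claims (a) and (b) are proved for the oscillators only.

The proof runs as follows. We cut the interaction off at distance $R$ and follow the ground state as $R$ grows. Flows of this kind, and the role of the condition $\delta<1$ in controlling them, appear in Hutchcroft's work on long-range percolation \cite{Hu}. The inequality of Ding, Song and Sun \cite{DSS} implies that the self-energy increases along the flow at every frequency (Lemma \ref{selflm}). This defines an increasing effective mass $Z_R$, and (c) reduces to showing that $Z_R$ grows like a power of $R$ (Lemma \ref{masslm}).

Suppose that $Z_R$ is almost constant over many scales. The total displacement then moves almost like a free particle. We apply a strong instantaneous force to one block and show that the system must respond almost linearly. By the GHS inequality, this is possible only if the effective potential is negligible on these scales (Lemma \ref{kicklm}). This is the central step. It is in the spirit of the Jost--Schroer--Pohlmeyer theorem \cite{Po}, by which a relativistic field with a free two-point function is free, but correlation inequalities take the place of Lorentz invariance. Next, the Lee--Yang theorem shows that a negligible potential cannot vanish faster than the fourth power of the displacement (Lemma \ref{lylm}). For $\delta>2/3$ a quartic potential does not stay negligible. Hence $Z_R$ has to increase on a positive proportion of scales.

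From \cite{AKKK} we take the idea of controlling the model by the susceptibility and one integral of the fourth Ursell function. As in \cite{Ne,AKKK}, the higher Ursell functions are bounded through the Lee--Yang theorem.

\section{Setup and the Theorem}

Fix an integer $\varkappa\ge2$ and put $\Lambda_n=\{0,\dots,\varkappa^n-1\}$. Throughout, $L=\varkappa^n=|\Lambda_n|$. The \emph{hierarchical lattice} is $\LL=\mathbb N_0$, made into a group by adding the digits in base $\varkappa$ without carrying. Its metric is $d(l,l')=\varkappa^j-1$, where $j$ is the least integer with $l-l'\in\Lambda_j$. The \emph{chain} is $\LL=\mathbb Z$ with $d(l,l')=|l-l'|$, and there we take $\varkappa=2$.

By the \emph{spin model} we mean (\ref{ham}) with $\qq_l=\sigma^z_l$ and with the square bracket replaced by $-\sigma_l^x$. For this model we set $\mm=1/4$.

For finite $\Lambda\subset\LL$, let $H_\Lambda$ be obtained by restricting the sums in (\ref{ham}) to $\Lambda$. Its spectrum is discrete. The lowest eigenvalue $E_\Lambda$ is simple, with a positive normalized eigenvector $\Psi_\Lambda$. We denote by $\Delta_n$ the spectral gap of $H_{\Lambda_n}$.

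We write $x=(l,\tau)$ for the points of $\LL\times\RR$, and ${\rm d}x$ for the product of the counting and Lebesgue measures. The zero-temperature Matsubara functions are the moments of a stationary process $\omega(x)=\omega_l(\tau)$. For $\tau_1\le\dots\le\tau_k$,
\[
\la\omega(x_1)\cdots\omega(x_k)\ra_\Lambda
=\big(\Psi_\Lambda,\ \qq_{l_1}e^{-(\tau_2-\tau_1)(H_\Lambda-E_\Lambda)}\qq_{l_2}\cdots\qq_{l_k}\Psi_\Lambda\big).
\]
As $\Lambda\uparrow\LL$, they increase to the moments of a translation invariant state $\la\cdot\ra$, see Section \ref{euc}. The susceptibility and the critical coupling are defined by
\[
G(x)=\la\omega(0)\omega(x)\ra,\qquad \chi(J)=\int G(x)\dd x,\qquad J_c=\sup\{J:\chi(J)<\infty\}.
\]
For finite $B$, put $S_B(\tau)=\sum_{l\in B}\omega_l(\tau)$ and $S_B=S_B(0)$. The fluctuations are described by
\[
V_n=L^{-1}\la S_{\Lambda_n}^2\ra,\qquad Q_n(t)=L^{-1/2-\delta/4}S_{\Lambda_n}(L^{\delta/2}t).
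\]

For $R\ge1$, we introduce the cut-off interaction and the strength of the omitted part,
\[
J^R_{ll'}=\big(J_{ll'}-JR^{-1-\delta}\big)_+,\qquad r_R=\sum_l\big(J_{0l}-J_{0l}^R\big).
\]
Thus $J^1=0$. On the hierarchical lattice, $R=\varkappa^{n+1}$ gives the local Hamiltonians of \cite{AKKK}, up to a shift of $a$. Let $\la\cdot\ra_R$, $G_R$, $\chi_R$ and $U_4^R$ be the infinite-volume state, two-point function, susceptibility and fourth Ursell function for the interaction $J^R$. Let $\pi_R$ be the uniform probability distribution on $\{l: d(0,l)+1<R\}$. The renormalized coupling at scale $R>1$ is
\[
X_R=-\frac{1}{2\chi_R^2}\sum_l\pi_R(l)\iint U^R_4\big((0,0),(l,0),x,x'\big)\dd x\dd x' .
\]
It is the analogue of the sequence $X_n$ of \cite{AKKK}. We shall see that $0\le X_R\le1$ at $J=J_c$.

Finally, we define a probability measure $\nu$ on $(0,\infty)$. For the hierarchical lattice, it has mass $(1-\varkappa^{-1})\varkappa^{-j}$ at the point $J_c(1-\varkappa^{-1-\delta})(\varkappa^\delta-1)^{-1}\varkappa^{-j\delta}$, $j\in\mathbb N_0$. For the chain, it is the law of $J_c|k|^\delta\int_\RR(1-\cos u)|u|^{-1-\delta}\dd u$, where $k$ has the density $(1-\cos k)/(\pi k^2)$.

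The letters $c,C$ denote positive constants which depend only on $\delta$ and the lattice, and $\asymp$ means equality up to such constants. The constants $c',C'$ may also depend on $\mm,a,b$.

\begin{theorem}\label{main}
Let $\LL$ be the hierarchical lattice or the chain, and let $\delta\in(0,1)$, $\mm>0$, $a\in\RR$, $b>0$ be arbitrary. Then $0<J_c<\infty$. For $J<J_c$, one has $\inf_n\Delta_n>0$ and $\sup_nV_n<\infty$. For $J=J_c$, the following holds.

{\rm(a)} If $\delta<2/3$, then $c'L^{-\delta/2}\le\Delta_n\le C'L^{-\delta/2}$ and $X_R\to0$. There exists $\mm_*\in[\mm,\infty)$ such that all the functions $\la Q_n(t_1)\cdots Q_n(t_{2k})\ra$ converge, uniformly on $\RR^{2k}$, to the moments of the centered stationary Gaussian process with covariance
\begin{equation}\label{cov}
\Gamma(t)=\int\frac{\exp\big(-|t|\sqrt{u/\mm_*}\big)}{2\sqrt{\mm_*u}}\,\nu({\rm d}u).
\end{equation}

{\rm(b)} If $\delta=2/3$, then $V_n=L^{\delta/2+o(1)}$.

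{\rm(c)} If $\delta>2/3$, there exists $\eta>0$, depending only on $\delta$ and the lattice, such that
\begin{equation}\label{anom}
c'L^{-C}\le\Delta_n\le C'L^{-\delta/2-\eta},\qquad V_n\le C'L^{\delta/2-\eta},
\end{equation}
\begin{equation}\label{nontriv}
\liminf_{n\to\infty}\frac1{\log L}\int_1^LX_R\frac{{\rm d}R}{R}\ge c\eta .
\end{equation}

All the statements except {\rm(a)} and {\rm(b)} hold also for the spin model.
\end{theorem}

The limit (\ref{cov}) is the ground state covariance of a family of harmonic oscillators of mass $\mm_*$. It depends on $t$, so the critical fluctuations in (a) are quantum, in contrast to those found in \cite{AKKK}.

\section{Euclidean Representation}\label{euc}

In this section we allow any symmetric matrix of nonnegative couplings, and a field $h\ge0$, that is, an additional term $-h\sum_l\qq_l$ in the Hamiltonian. A \emph{source} is a finitely supported function $f\ge0$ on $\LL\times\RR$. We write $\omega(f)=\sum_xf(x)\omega(x)$ and $\la F\ra^f=\la Fe^{\omega(f)}\ra/\la e^{\omega(f)}\ra$. A semicolon denotes covariance.

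\begin{proposition}\label{ineq}
In every finite volume the following holds. In {\rm(i)} and {\rm(ii)}, a field and a source are allowed. In the remaining items they are absent unless indicated.
\begin{itemize}
\item[(i)] Monomials in $\omega$ have nonnegative expectations and covariances. Hence moments increase with the couplings, the field and the source.
\item[(ii)] The Ursell functions of order three are nonpositive. Hence $\la\omega(x);\omega(x')\ra$ decreases with the field and the source.
\item[(iii)] $U_4\le0$, and for all $x,x'$ the kernel $-U_4(\cdot,\cdot,x,x')$ is positive semidefinite.
\item[(iv)] If $f$ is supported at time zero, then $\la\omega_l(\tau)\ra^f$ is a nonincreasing function of $|\tau|$. The same is true of $\la\omega_l(\tau)\omega_{l'}(0)\ra$.
\item[(v)] The cumulants $u_k$ of $\omega(f)$ satisfy $|u_{2k}|\le C_k|u_4|^{k/2}$, $k\ge2$. If $E_\Lambda(h)$ is the ground state energy in the field $h$, then $[E_\Lambda(0)-E_\Lambda(h)]/h^2$ is a convex function of $h^2$.
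\item[(vi)] For the oscillators, $-U_4(x_1,\dots,x_4)\le24b\int\prod_{j=1}^4\la\omega(x)\omega(x_j)\ra\dd x$.
\end{itemize}
\end{proposition}

\begin{proof}
Replace the ground state by the Gibbs state at inverse temperature $\beta$ and discretize time, as in \cite[Section 5]{AKKR} or, for spins, by the Trotter formula. The result is a finite $\phi^4$ or Ising ferromagnet with nearest neighbour couplings in the time direction. The former is a limit of Ising ferromagnets \cite{SG}.

For these models, (i), (ii) and the sign of $U_4$ are the Griffiths, GHS and Lebowitz inequalities \cite{GJ}. Item (iv) is the inequality of Messager and Miracle-Sol\'e \cite{MMS,He} for time reflections, and (vi) is the first skeleton inequality \cite{BFS}. By \cite[Corollary 1.3 and Remark 1.5]{DSS}, the covariance of two spins in an arbitrary real inhomogeneous field does not exceed its value in zero field. Expanding to second order in the field gives the second part of (iii).

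By the Lee--Yang theorem, the Laplace transform of a nonnegative combination of spins is $e^{c_0z^2}\prod_j(1+c_jz^2)$ with $c_j\ge0$, see \cite{Ne}. This gives (v), because $\sum_{j\ge1}c_j^k\le(\sum_{j\ge1}c_j^2)^{k/2}$ and $u^{-1}\log(1+c_ju)=\int_0^{c_j}(1+su)^{-1}\dd s$ is convex in $u$. All these statements persist when the discretization is removed and $\beta\to\infty$.
\end{proof}

Integrating the covariance of $\omega(f)$ and $\omega(f')$ over the strengths of the two sources, we obtain from (i) and (ii), for $h=0$,
\begin{equation}\label{ghs}
0\le\log\frac{\la e^{\omega(f)+\omega(f')}\ra}{\la e^{\omega(f)}\ra\la e^{\omega(f')}\ra}
\le\la\omega(f')\ra^f\le\la\omega(f)\omega(f')\ra .
\end{equation}

For the interactions of Section 2 and a fixed field, $E_\Lambda\le{\rm const}\,|\Lambda|$ and $H_\Lambda\ge\sum_l(\qq_l^2-{\rm const})$. So the average of $\la\omega_l(0)^2\ra_{\Lambda_n}$ over $l\in\Lambda_n$ is bounded. By (i), this bounds $\la\omega_0(0)^2\ra_\Lambda$ uniformly in $\Lambda$, and (ii) then bounds the exponential moments. Thus the infinite-volume states exist as monotone limits. They are translation invariant and inherit the correlation inequalities. Also, $G_R\uparrow G$ as $R\to\infty$, and all moments are left continuous in $J$.

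If $\chi_R<\infty$, then for every character $k$ of $\LL$ there is a measure $\rho$ on $(0,\infty)$, of mass at most $1/\mm$, such that
\begin{equation}\label{spec}
\begin{gathered}
\sum_lk(l)G_R(l,\tau)=\int\frac{e^{-E|\tau|}}{2E}\rho({\rm d}E),\\
\hat G_R(k,q):=\int k(l)e^{iq\tau}G_R(x)\dd x=\int\frac{\rho({\rm d}E)}{q^2+E^2}.
\end{gathered}
\end{equation}
Indeed, let $S=L^{-1/2}\sum_{l\in\Lambda_n}k(l)\qq_l$. In a finite volume $\Lambda$, the spectral theorem gives such a representation for the two-point function of $S$. Its total mass is $(\Psi_\Lambda,[S^*,[H_\Lambda,S]]\Psi_\Lambda)\le1/\mm$. One then lets $\Lambda\uparrow\LL$ and $n\to\infty$. For the trivial character, we denote the two functions in (\ref{spec}) by $g_R(\tau)$ and $\hat g_R(q)$.

When the couplings in a finite volume are varied with velocity $\mathsf D\ge0$, the two-point function varies with velocity
\begin{equation}\label{var}
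(G\mathsf DG)(x,x')+\frac12\sum_{l,l'}\mathsf D_{ll'}\int U_4\big(x,x',(l,s),(l',s)\big)\dd s .
\end{equation}
By (i) and (iii), this lies between $0$ and $(G\mathsf DG)(x,x')$. For a nonnegative matrix or kernel, let $\|\cdot\|$ be its maximal row sum or row integral. The next lemma is a version of well-known bounds, cf.\ \cite{GJ,Si}.

\begin{lemma}\label{pertlm}
Let $G,\Delta$ and $G',\Delta'$ be the two-point functions and gaps in a finite volume for couplings $\mathsf J$ and $\mathsf J+\mathsf D$, where $\mathsf D\ge0$ and $h=0$. If $\alpha=\|\mathsf D\|\,\|G\|<1$, then $\|G'\|\le\|G\|/(1-\alpha)$ and $\Delta'^2\ge(1-\alpha)\Delta^2$.
\end{lemma}

\begin{proof}
Let $G_\sigma$ correspond to $\mathsf J+\sigma\mathsf D$. Then $\partial_\sigma G_\sigma\le G_\sigma\mathsf DG_\sigma$, while $\tilde G_\sigma=\sum_{j\ge0}\sigma^jG(\mathsf DG)^j$ satisfies this relation with equality. Gronwall's inequality for $\|(G_\sigma-\tilde G_\sigma)_+\|$ gives $G'\le\tilde G_1$, and the first claim follows.

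For $0<\lambda<\Delta$, the spectral theorem bounds the operator norm of the matrix $\int e^{\lambda\tau}G\dd\tau$ by $\|G\|\Delta^2/(\Delta^2-\lambda^2)$. Summing the series, we get $\int e^{\lambda\tau}G'\dd\tau<\infty$ if $\lambda^2<(1-\alpha)\Delta^2$. Let $\Psi'$ be the perturbed ground state and let $f$ be a source at time zero. By (\ref{ghs}), the vector $e^{\omega(f)}\Psi'$ has no component with excitation energy in $(0,\lambda]$. These vectors are total, by the uniqueness of Laplace transforms. Hence $\Delta'>\lambda$.
\end{proof}

In particular, for two ordered translation invariant interactions which differ by $\mathsf D$,
\begin{equation}\label{lip}
|1/\chi-1/\chi'|\le\|\mathsf D\|.
\end{equation}

\begin{lemma}\label{irlm}
If $\chi(J)<\infty$, then for all $n$,
\begin{equation}\label{ir}
\int\la S_{\Lambda_n}(0)S_{\Lambda_n}(\tau)\ra\dd\tau\le CL^{1+\delta}/J .
\end{equation}
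\end{lemma}

\begin{proof}
We use Gaussian domination \cite{FILS} with a single reflection. Let $\vartheta$ be an isometric involution of a finite $\Lambda$, which exchanges two disjoint sets $A$, $\vartheta A$ and fixes the other sites. Suppose that, for some real vector $v$, the matrix $(J_{l,\vartheta l'}-v_lv_{l'})_{l,l'\in A}$ is positive semidefinite. Then $J_{l,\vartheta l'}=\sum_jv^j_lv^j_{l'}$ with $v^1=v$. Put $\xi_j=\sum_{l\in A}v_l^j(\omega_l-\omega_{\vartheta l})$.

Take $\beta<\infty$ and condition on the paths at the fixed sites. The path measure is then a product of two identical finite measures, on $A$ and on $\vartheta A$, multiplied by $\exp(-\frac12\sum_j\int_0^\beta\xi_j^2)$. Writing this factor as a Gaussian characteristic functional, we represent the total mass as the average of a squared modulus. Replacing $\xi_1$ by $\xi_1-w$, with $w\in L^2[0,\beta]$, only inserts a phase factor in this average, and so does not increase the mass. Therefore $\la\exp\int w\xi_1\ra\le\exp(\frac12\int w^2)$. Expanding to second order and letting $\beta\to\infty$, we get
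\begin{equation}\label{gd}
\int\la\xi_1(0)\xi_1(\tau)\ra\dd\tau\le1 .
\end{equation}
For summable $v$, this passes to infinite volume. Let $\mathsf G(l)=\int G(l,\tau)\dd\tau$. This function is summable and positive definite.

On the hierarchical lattice, take $A=\Lambda_j$, let $\vartheta A$ be another translate of $\Lambda_j$ in $\Lambda_{j+1}$, and let $v_l=(J\varkappa^{-(j+1)(1+\delta)})^{1/2}$. Consider the space of functions which are constant on the translates of $\Lambda_j$ and have zero sum on the translates of $\Lambda_{j+1}$. Since $\mathsf G$ is radial, convolution with $\mathsf G$ acts on this space as a scalar. By (\ref{gd}), the scalar is at most $C\varkappa^{j\delta}/J$. The indicator of $\Lambda_n$ has components in these spaces for $j\ge n$ only, with squared norms $L(1-\varkappa^{-1})\varkappa^{n-j}$. Summation over $j$ gives (\ref{ir}).

On the chain, take $\vartheta l=-1-l$ and $A=\{l\ge0\}$. Then $J_{l,\vartheta l'}$ is a constant multiple of $J\int_0^\infty u^\delta e^{-u(l+1)}e^{-u(l'+1)}\dd u$. By the Schwarz inequality, for $0<\lambda\le\pi/2$ we may take
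\[
v_l=c\,(J\lambda^{\delta-1})^{1/2}\int_\lambda^{2\lambda}e^{-u(l+1)}\dd u .
\]
For $u,k\in[\lambda,2\lambda]$, one has
\[
\sum_{l\ge0}e^{-u(l+1/2)}\sin k(l+\tfrac12)=\frac{\cosh(u/2)\sin(k/2)}{\cosh u-\cos k}\ge\frac c\lambda .
\]
Hence (\ref{gd}) yields $\int_\lambda^{2\lambda}\hat{\mathsf G}(k)\dd k\le C\lambda^{1-\delta}/J$. The Fourier transform of the indicator of $\Lambda_n$ is bounded by $\min(L,\pi/|k|)$, and (\ref{ir}) follows by summing over dyadic $\lambda$.
\end{proof}

The following properties of the cut-off are elementary. The last one uses $\delta<1$.
\begin{equation}\label{geom}
\begin{gathered}
r_R\asymp JR^{-\delta},\qquad -R\,\partial_Rr_R\asymp r_R,\qquad \pi_R\le C/R,\qquad J_{ll'}-J^R_{ll'}\le Cr_R/R,\\
\sum_{l\in\Lambda_n,\ l'\notin\Lambda_n}J^R_{ll'}\le C\min(Rr_R,\,Lr_L).
\end{gathered}
\end{equation}

\begin{lemma}\label{critlm}
One has $0<J_c<\infty$. For $J=J_c$, the bound (\ref{ir}) holds, and
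\begin{equation}\label{chi}
1\le r_R\chi_R\le C,\qquad R\ge1 .
\end{equation}
Moreover, let $\la\cdot\ra_{B,R}$ be the ground state of $B=\Lambda_n$ with the interaction $J^R$. Then, for every measurable $w:\RR\to[0,1]$,
\begin{equation}\label{bdry}
L\int w(\tau)g_R(\tau)\dd\tau\le\int w(\tau)\la S_B(0)S_B(\tau)\ra_{B,R}\dd\tau+CRr_R\chi_R^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $0<\chi(0)<\infty$, (\ref{lip}) gives $J_c>0$, and (\ref{ir}) with $n=0$ gives $J_c\le C/\chi(0)$. By left continuity, (\ref{ir}) holds at $J_c$. By (\ref{lip}), $\chi(J_c)=\infty$, and therefore $1/\chi_R\le r_R$ at $J_c$.

To obtain (\ref{bdry}), for any $J\le J_c$, we switch on the couplings between $B$ and its complement. By (\ref{var}), the increase of the left-hand side is at most $2\chi_R^2$ times the last sum in (\ref{geom}).

Now fix $R$, let $J<J_c$ and put $u=r_R\chi_R$. From (\ref{bdry}) with $w=1$ and (\ref{ir}),
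\[
u\le C(L/R)^\delta+C(R/L)u^2 .
\]
Choose the least $L=\varkappa^n\geq R$ with $4C^2(L/R)^{\delta-1}<1$, so that $L/R$ is bounded. The inequality then excludes the value $u=2C(L/R)^\delta$. By (\ref{lip}), $u$ is a continuous function of $J\in[0,J_c)$, and it vanishes at $J=0$. So it stays below this value, and we let $J\uparrow J_c$.
\end{proof}

From now on $J=J_c$, unless stated otherwise. A dot denotes the derivative with respect to $-r_R$, and ${\rm d}r=|\partial_Rr_R|\dd R$. Then $\dot J^R_{ll'}=\pi_R(l-l')$. By (\ref{chi}) and dominated convergence, the integrated form of (\ref{var}) passes to infinite volume. It reads
\begin{equation}\label{flow}
\dot G_R=G_R*\pi_R*G_R-W_R,\qquad 0\le W_R\le G_R*\pi_R*G_R,
\end{equation}
where $-W_R(x-x')$ is the second term of (\ref{var}). By Proposition \ref{ineq}(iii), the function $W_R$ is positive definite. Its integral equals $X_R\chi_R^2$, so that
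\begin{equation}\label{chiflow}
\dot\chi_R=(1-X_R)\chi_R^2,\qquad 0\le X_R\le1 .
\end{equation}
We define the self-energy and a first version of the effective mass by
\[
\Sigma_R(q)=\frac1{\hat g_R(q)}-r_R,\qquad
\zeta_R=\sup\Big\{\frac{\Sigma_R(q)}{q^2}:\ q>0,\ \Sigma_R(q)\ge r_R\Big\}.
\]

\begin{lemma}\label{selflm}
The quantities $\Sigma_R(q)$ and $\zeta_R\in[\mm,\infty)$ are nondecreasing in $R$. For $R'\le R$ and all $q$,
\begin{equation}\label{two}
\min\big(r_{R'},\ \zeta_{R'}q^2\big)\le\frac1{\hat g_R(q)}\le2r_R+\zeta_Rq^2 .
\end{equation}
\end{lemma}

\begin{proof}
As $W_R$ is positive definite, (\ref{flow}) gives $\dot{\hat g}_R\le\hat g_R^2$, that is, $\dot\Sigma_R\ge0$. By (\ref{spec}), on $q>0$ the function $\hat g_R(q)$ decreases, while $q^2\hat g_R(q)$ increases and is at most $1/\mm$. Also $\Sigma_R(0)\le0$. So the supremum is taken over a half-line $[q_R,\infty)$ with $q_R>0$, and $\mm\le\zeta_R<\infty$. The half-line grows with $R$, hence so does $\zeta_R$.

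The upper bound in (\ref{two}) follows from the definition. For $q\ge q_{R'}$, the lower bound holds since $1/\hat g_R(q)\ge\Sigma_{R'}(q)\ge r_{R'}$. For $0<q<q_{R'}\le q'$, we have
\[
\frac1{q^2\hat g_R(q)}\ge\frac1{q'^2\hat g_R(q')}\ge\frac{\Sigma_{R'}(q')}{q'^2},
\]
and we take the supremum over $q'$.
\end{proof}

It is convenient to limit the rate at which the mass may grow. Set
\[
Z_R=\min\Big\{\mm R^{\delta/2},\ \inf_{1\le R'\le R}\zeta_{R'}(R/R')^{\delta/2}\Big\}.
\]
Then $Z_1=\mm$, $Z_R\le\zeta_R$, and for $\lambda\ge1$,
\begin{equation}\label{zprop}
Z_R\le\min\big(\zeta_R,\ \lambda^{\delta/2}Z_R\big)\le Z_{\lambda R}\le\lambda^{\delta/2}Z_R .
\end{equation}
The units of time, variance, mean displacement and energy density at scale $R$ are
\[
T_R=\sqrt{\frac{Z_R}{r_R}},\qquad s_R=\frac1{r_RT_R}=\frac{T_R}{Z_R},\qquad
\mu_R=\sqrt{\frac{s_R}R},\qquad e_R=r_R\mu_R^2=\frac1{RT_R}.
\]
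By (\ref{zprop}), for $\lambda\ge1$,
\begin{equation}\label{scales}
1\le T_{\lambda R}/T_R\le C\lambda,\qquad c\lambda^{\delta/4}\le s_{\lambda R}/s_R\le C\lambda^{\delta/2}.
\end{equation}

\begin{lemma}\label{scalelm}
For $1\le R'\le R$,
\begin{gather}
\int_{1/T_{R'}}^\infty\hat g_R(q)\dd q\le Cs_{R'},\qquad g_R(\tau)\le Cs_R\min(1,T_R/|\tau|),\label{uv}\\
G_R*\pi_R*G_R\le C\mu_R^2/r_R,\qquad 0\le G-G_R\le C\mu_R^2 .\label{tail}
\end{gather}
The function $\gamma_L(\tau)=\sup_{l'}\sum_{l\in\Lambda_n}G(l'-l,\tau)$ is nonincreasing in $|\tau|$, and
\begin{equation}\label{gamma}
\gamma_L(0)\le Cs_L,\qquad\int\gamma_L(\tau)\dd\tau\le C/r_L .
\end{equation}
Finally, there is a constant $C_0\geq1$ such that, for $B=\Lambda_n$, $L\ge C_0$ and $R=L/C_0$,
\begin{equation}\label{lower}
\int\la S_B(0)S_B(\tau)\ra_{B,R}\dd\tau\ge\frac{cL}{r_L},\qquad
\la S_B^2\ra_{B,R}\ge\frac{cL}{\sqrt{r_L\zeta_L}} .
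\end{equation}
\end{lemma}

\begin{proof}
Let $R_1\le R_2\le\min(2R_1,R)$. By (\ref{two}), $\hat g_R(q)\le1/(Z_{R_1}q^2)$ for $q\le1/T_{R_1}$. So the integral of $\hat g_R$ over $[1/T_{R_2},1/T_{R_1}]$ is at most $Cs_{R_2}$. The integral over $[1/T_1,\infty)$ is at most $T_1/\mm=s_1$. A dyadic summation using (\ref{scales}) gives the first bound in (\ref{uv}). The integral over $[0,1/T_R]$ is at most $\chi_R/T_R\le Cs_R$, hence $g_R(0)\le Cs_R$. Also $g_R(\tau)\le\chi_R/|\tau|$ by monotonicity. This proves (\ref{uv}).

Next, $(G_R*\pi_R*G_R)(l,\tau)\le CR^{-1}(g_R*g_R)(\tau)$, and therefore (\ref{flow}) gives
\[
0\le(G-G_R)(l,\tau)\le C\int_R^\infty r_{R'}\,(g_{R'}*g_{R'})(\tau)\frac{{\rm d}R'}{R'^2}.
\]
The function $r_{R'}\,g_{R'}*g_{R'}$ is bounded by $Cs_{R'}$, and its integral is at most $C/r_{R'}$. This yields (\ref{tail}). With $R=L$ and $\delta<1$, it also yields (\ref{gamma}).

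For the last claim, use (\ref{bdry}) with $w(\tau)=e^{-|\tau|/T}$ and $T=\sqrt{\zeta_R/r_R}$. By (\ref{two}),
\[
\int wg_R\dd\tau=\frac1\pi\int\frac{T\,\hat g_R(q)}{1+T^2q^2}\dd q\ge\frac c{r_R}.
\]
The error term in (\ref{bdry}) is at most $CR/r_R$. So, for large $C_0$, the integral on the right of (\ref{bdry}) is at least $cL/r_L$. That integral is at most $2T\la S_B^2\ra_{B,R}$, and both bounds in (\ref{lower}) follow.
\end{proof}

\section{Proof of the Theorem}

The main step is the following statement, which is proved in Section \ref{last}.

\begin{lemma}\label{masslm}
Let $\delta\in(2/3,1)$. There exists $\eta>0$, depending only on $\delta$ and the lattice, such that $Z_R\ge c'R^{2\eta}$ for all $R\ge1$, both for the oscillators and for the spin model.
\end{lemma}

The next lemma relates the mass to the gap, the fluctuations and the coupling.

\begin{lemma}\label{gaplm}
For every $\delta\in(0,1)$, one has $V_n\le C'L^{\delta/2}Z_L^{-1/2}$ and
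\begin{equation}\label{gap}
c'L^{-\delta/2}\exp\Big(-C\int_1^LX_R\frac{{\rm d}R}R\Big)\le\Delta_n\le C'L^{-\delta/2}Z_L^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{gamma}), $V_n\le Cs_L$. Let $B=\Lambda_n$ with $L\ge C_0$. The spectral theorem, (\ref{lower}) and monotonicity in the couplings give
\[
\Delta_n\le\frac{2\la S_B^2\ra_B}{\int\la S_B(0)S_B(\tau)\ra_B\dd\tau}\le Cs_Lr_L=\frac C{T_L}.
\]
For the lower bound, we apply Lemma \ref{pertlm} in infinitesimal steps to the restrictions of $J^R$ to $B$, $1\le R\le\infty$. The restriction of $\pi_R(l-l')$ to $B$ has norm at most $\min(1,CL/R)$. Hence
\[
2\log\Delta_n\ge-C'-\int\chi_R\min(1,CL/R)\dd r\ge-C'-\int_{R\le L}\chi_R\dd r .
\]
By (\ref{chiflow}), the last integral equals $\log(\chi_L/\chi_1)+\int_{R\le L}X_R\chi_R\dd r$. It remains to use (\ref{chi}) and (\ref{geom}).
\end{proof}

For the oscillators, Proposition \ref{ineq}(vi) and (\ref{tail}) give
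\begin{equation}\label{tree}
W_R\le12b\,(G_R*\pi_R*G_R)(0)\;G_R*G_R\le C'R^{3\delta/2-1}Z_R^{-1/2}\;G_R*G_R .
\end{equation}
Put $\varepsilon_R(k)=\sum_lJ^R_{0l}(1-k(l))$ and $\varepsilon=\varepsilon_\infty$.

\begin{lemma}\label{proplm}
Consider the oscillators with $\delta<2/3$. There exists $\mm_*\in[\mm,\infty)$ such that, for every $K>0$,
\[
1/\hat G_R(k,q)=\mm_*q^2+\varepsilon_R(k)+r_R+o(R^{-\delta}),\qquad R\to\infty,
\]
uniformly in $(k,q)$ with $q^2+\varepsilon(k)\le KR^{-\delta}$.
\end{lemma}

\begin{proof}
By (\ref{tree}), $W_R\le\alpha_RG_R*G_R$ with $\alpha_R=C'R^{3\delta/2-1}$. In particular $X_R\le\alpha_R$, and (\ref{chiflow}) gives $r_R\chi_R\to1$. Put $D_R=1/\hat G_R(k,q)-1/\chi_R\ge0$. Let $\hat W_0=X_R\chi_R^2$ and $\hat W=\hat W_R(k,q)$. By (\ref{flow}),
\[
\dot D_R-\dot\varepsilon_R=\hat W_0\big(\hat G_R^{-2}-\chi_R^{-2}\big)-\big(\hat W_0-\hat W\big)\hat G_R^{-2}.
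\]
The pointwise bound on $W_R$ shows that $0\le\hat W_0-\hat W\le\alpha_R(\chi_R^2-\hat G_R^2)$. Therefore
\begin{equation}\label{dode}
|\dot D_R-\dot\varepsilon_R|\le\alpha_R\chi_R(2+\chi_RD_R)D_R .
\end{equation}

Let $\theta=q^2+\varepsilon(k)\to0$, and restrict $R$ by $\theta R^\delta\le K$. A single oscillator has a gap, so $D_1\le C'q^2$. The integral $\int\alpha_R\chi_R\dd r$ converges. As long as $D_R=O(\theta)$, the integral of $\alpha_R\chi_R^2D_R$ over our range of $R$ is $o(1)$. Thus Gronwall's inequality and a continuity argument give, for small $\theta$,
\begin{equation}\label{dbound}
D_R\le C'\big(q^2+\varepsilon_R(k)\big)
\end{equation}
in the whole range. Integrating (\ref{dode}) once more, we get, for $R_0\le R$,
\begin{equation}\label{dcauchy}
|D_R-\varepsilon_R-D_{R_0}+\varepsilon_{R_0}|\le\big(C'\alpha_{R_0}+o(1)\big)\theta .
\end{equation}

Fix $R_0$. Since $J^{R_0}$ has finite range, $\varepsilon_{R_0}(k)=o(\theta)$. Hence, by (\ref{dbound}),
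\[
|\hat G_{R_0}(k,q)-\hat g_{R_0}(q)|\le\chi_{R_0}-\hat G_{R_0}(k,0)=o(\theta).
\]
Together with (\ref{spec}), this gives $D_{R_0}=\mm_{R_0}q^2+o(\theta)$, where $\mm_{R_0}=\chi_{R_0}^{-2}\int E^{-4}\rho({\rm d}E)$ and $\rho$ is the measure representing $g_{R_0}$. This number is finite by (\ref{dbound}), and it is at least $\mm$ by the Schwarz inequality. By (\ref{dcauchy}), $\mm_{R_0}$ has a finite limit $\mm_*$ as $R_0\to\infty$, and the lemma follows from (\ref{dcauchy}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{critlm} gives $0<J_c<\infty$. Let $J<J_c$. Then $V_n\le\sum_lG(l,0)$, which is finite because (\ref{spec}) applies without cut-off. The gaps are bounded below by Lemma \ref{pertlm}, applied in finitely many steps from $0$ to $J$. Now let $J=J_c$.

(c) The bounds (\ref{anom}) follow from Lemmas \ref{masslm} and \ref{gaplm} and from $X_R\le1$. Comparing the two sides of (\ref{gap}), we obtain
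\begin{equation}\label{zx}
\log Z_L\le C'+C\int_1^LX_R\frac{{\rm d}R}R,
\end{equation}
which gives (\ref{nontriv}).

(b) By (\ref{tree}), $X_R\le C'Z_R^{-1/2}$. So either $Z_R$ is bounded or $X_R\to0$. In view of (\ref{zx}), $Z_L=L^{o(1)}$ in both cases. Then (\ref{zprop}) with $\lambda=R=L$ gives $\zeta_L\le Z_{L^2}=L^{o(1)}$ for large $L$. The claim follows from (\ref{lower}) and Lemma \ref{gaplm}.

(a) By (\ref{tree}), $X_R\le C'R^{3\delta/2-1}$, so (\ref{gap}) gives the bounds on $\Delta_n$. Let $\nu_n({\rm d}k)=L^{-1}|\sum_{l\in\Lambda_n}k(l)|^2{\rm d}k$, which is a probability measure on the dual group. Under $\nu_n$, the law of $L^\delta\varepsilon(k)$ converges to $\nu$, and $\nu_n(L^\delta\varepsilon\le u)\le C'u^{1/\delta}$. For the chain, this follows from the behaviour of $\varepsilon$ near the trivial character. For the hierarchical lattice, the law equals $\nu$ for every $n$, because $\varepsilon(k)=J(1-\varkappa^{-1-\delta})\sum_{i>j}\varkappa^{-i\delta}$ if $k$ is trivial on $\Lambda_j$ but not on $\Lambda_{j+1}$.

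Take $R=KL$. By (\ref{tail}), $\la Q_n(0)Q_n(t)\ra$ differs by at most $C'K^{\delta/2-1}$ from
\[
\la Q_n(0)Q_n(t)\ra_R=\int\nu_n({\rm d}k)\int\frac{{\rm d}p}{2\pi}\,e^{ipt}L^{-\delta}\hat G_R(k,pL^{-\delta/2}).
\]
The integrand is bounded by $\min(C'K^\delta,1/(\mm p^2))$. So, by Lemma \ref{proplm}, we may replace $1/\hat G_R$ by $\mm_*q^2+\varepsilon_R+r_R$, with an error $o(1)$ as $n\to\infty$. Moreover, $|\varepsilon_R+r_R-\varepsilon|\le r_R$ and $\varepsilon_R+r_R\ge\varepsilon/2$, and $(L^\delta\varepsilon)^{-1/2}$ is uniformly integrable. Letting $n\to\infty$ and then $K\to\infty$, we obtain (\ref{cov}), uniformly in $t$.

It remains to treat the higher Ursell functions. Put $F(x)=\la\omega(x)S_{\Lambda_n}\ra$. We decompose $G=G_L+\int_{R>L}\dot G_R\dd r$ and use $\|\cdot\|_4^4\le\|\cdot\|_1\|\cdot\|_\infty^3$. By (\ref{uv}) and (\ref{tail}),
\[
\|F\|_4\le C\big(L\chi_Ls_L^3\big)^{1/4}+CL\int_L^\infty\big(\chi_R\mu_R^6\big)^{1/4}\frac{{\rm d}R}R\le C'L^{(1+5\delta/2)/4}.
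\]
Let $0\le c_j\le1$. By Proposition \ref{ineq}(vi), the fourth cumulant of $\sum_{j\le2k}c_jQ_n(t_j)$ is $O(L^{-2-\delta}\|F\|_4^4)=O(L^{3\delta/2-1})$, uniformly in the $t_j$. By Proposition \ref{ineq}(v), all its higher cumulants tend to zero as well. By polarization, every Ursell function of $Q_n$ of order greater than two tends to zero uniformly.
\end{proof}

\section{Proof of Lemma \ref{masslm}}\label{last}

We begin by constructing the effective potential. Let $\la\cdot\ra_{R;h}$ be the infinite-volume state with the interaction $J^R$ and the field $h\ge0$. Put $m_R(h)=\la\omega(0)\ra_{R;h}$. Let $\mathbb I=\RR$ for the oscillators and $\mathbb I=(-1,1)$ for the spin model.

By Proposition \ref{ineq}(ii), $m_R$ is concave and $m_R(h)\le\chi_Rh$, so $m_R$ is continuous. Since $m_R\ge m_1$, it takes every value in $\mathbb I\cap[0,\infty)$. Concavity in finite volume and Fatou's lemma also give
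\begin{equation}\label{gh}
\int g_{R;h}(\tau)\dd\tau\le\frac{m_R(h)}h,\qquad\text{where }\ g_{R;h}(\tau)=\sum_l\la\omega_0(0);\omega_l(\tau)\ra_{R;h}.
\end{equation}
Let $-p_R(h)$ be the limit of the ground state energy per site in $\Lambda_n$, which exists by subadditivity. The function $P_R(h)=p_R(h)-p_R(0)$ is even and convex. For $m\in\mathbb I$, set
\[
P_R^*(m)=\sup_h\,[hm-P_R(h)],\qquad\Phi_R(m)=P_R^*(m)-\tfrac12r_Rm^2 .
\]

\begin{lemma}\label{potlm}
There is an even convex function $\Phi\ge0$ on $\mathbb I$ with $\Phi(0)=0$, such that
\begin{equation}\label{pot}
|\Phi_R(m)-\Phi(m)|\le C_1e_R,\qquad m\in\mathbb I,\quad R\ge1 .
\end{equation}
For every $u>0$, the number $\mathsf M(u)=\sup\{m\in\mathbb I:\Phi(m)\le u\}$ is finite.
\end{lemma}

\begin{proof}
Let $R,R'\geq 1$ be arbitrary and let $m=m_R(h)$. We use the ground state for $(R,h)$ as a trial state for $(R',h')$ and pass to infinite volume. This gives
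\[
p_{R'}(h')\ge p_R(h)+(h'-h)m+\frac12\sum_l\big(J^{R'}_{0l}-J^R_{0l}\big)\la\omega_0(0)\omega_l(0)\ra_{R;h}.
\]
The case $R'=R$ shows that $P_R^*(m)=hm-P_R(h)$. The expectation in the sum lies between $m^2$ and $m^2+G(l,0)$. By (\ref{geom}), (\ref{uv}) and (\ref{tail}),
\[
\sum_l\big(J_{0l}-J^R_{0l}\big)G(l,0)\le C\frac{r_R}Rg_R(0)+Cr_R\mu_R^2\le Ce_R .
\]
Maximizing $h'm-p_{R'}(h')$ over $h'$, we obtain
\[
\Phi_{R'}(m)-p_{R'}(0)\le\Phi_R(m)-p_R(0)+Ce_{\min(R,R')} .
\]
The same holds with $R$ and $R'$ exchanged. Subtracting the case $m=0$, we get $|\Phi_{R'}-\Phi_R|\le Ce_{\min(R,R')}$. Thus $\Phi=\lim\Phi_R=\lim P_R^*$ exists and has the stated properties. For the oscillators, $P_1^*(m)\ge bm^4/2-C'$, so (\ref{pot}) with $R=1$ shows that $\mathsf M$ is finite. For the spin model, $\mathsf M\le1$.
\end{proof}

The potential is negligible at scale $R$ when $\mathsf M(e_R)$ is much larger than $\mu_R$. The next lemma says that it then grows at most quartically.

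\begin{lemma}\label{lylm}
There are constants $A_0,C_2$ with the following property. If $A\ge A_0$ and $\mathsf M(e_R)\ge\sqrt{2A}\,\mu_R$, then $\mathsf M(e_R)\le C_2A^{-1/4}\mathsf M(Ae_R)$.
\end{lemma}

\begin{proof}
We omit the index $R$ on $r$, $e$ and $\mu$. By Legendre duality,
\[
\phi(v):=\tfrac12rv^2-P_R(rv)=\inf_{m\in\mathbb I}\big[\Phi_R(m)+\tfrac12r(m-v)^2\big].
\]
By Proposition \ref{ineq}(v), $\phi(v)/v^2$ is a concave function of $v^2$. By (\ref{pot}), $\phi\ge-C_1e$ everywhere, and $\phi(v)\le(1+C_1)e$ for $0\le v<\mathsf M(e)$.

Put $v=2\mathsf M(Ae)$. If $|m|>v/2$, then $\Phi(m)>Ae$. If $|m|\le v/2$, then $\frac12r(m-v)^2\ge Ar\mu^2=Ae$. Hence $\phi(v)\ge(A-C_1)e$. For $0<\sigma\le1$, concavity at the points $\sigma^2v^2/2$, $\sigma^2v^2$ and $v^2$ gives
\[
\phi(\sigma v)\ge\big[\tfrac12\sigma^4(A-C_1)-2C_1\big]e .
\]
For large $A$, the right-hand side exceeds $(1+C_1)e$ when $\sigma=CA^{-1/4}$ with a suitable $C$. Then $\mathsf M(e)\le\sigma v$.
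\end{proof}

We now study the scales on which the mass does not grow. A \emph{flat sequence} is a sequence of critical models, with the same $\delta$ and the same lattice, together with scales $L=\varkappa^n\to\infty$, such that $Z_{\lambda L}/Z_L\to1$ for every $\lambda>0$. The parameters $\mm,a,b$ may vary along the sequence, and its index is suppressed. By (\ref{zprop}),
\begin{equation}\label{flat}
\zeta_{\lambda L}/Z_L\to1\qquad\text{for every }\lambda>0 .
\end{equation}
The sequence remains flat if $L$ is multiplied by a fixed power of $\varkappa$.

\begin{lemma}\label{freelm}
Along a flat sequence, uniformly in $\tau\ge0$,
\[
g_L(0)-2g_L(\tau)+g_L(2\tau)\le s_L\big[(\tau/T_L)^2+o(1)\big].
\]
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence of any given subsequence. The Fourier transform of $\tilde g(t)=g_L(T_Lt)/s_L$ is
\[
\psi(p)=r_L\hat g_L(p/T_L)=\int\frac{\tilde\rho({\rm d}E)}{p^2+E^2}\le C .
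\]
We may assume that the measures $\tilde\rho({\rm d}E)/(1+E^2)$ converge weakly on $[0,\infty]$. Then, for $p\ne0$, $\psi(p)$ converges to $\psi_\infty(p)=c_\infty+\int(p^2+E^2)^{-1}\rho({\rm d}E)$, with $c_\infty\geq0$.

Use (\ref{two}) with $R'=L/\lambda$ and (\ref{flat}), pass to the limit, and then let $\lambda\to\infty$. We get
\[
\frac1{2+p^2}\le\psi_\infty(p)\le\min\Big(C,\frac1{p^2}\Big).
\]
So $c_\infty=0$, and $\rho$ is a probability measure on $(0,\infty)$ with
\[
\int E^2\rho({\rm d}E)=\lim_{p\to\infty}p^4\big[p^{-2}-\psi_\infty(p)\big]\le2 .
\]
By (\ref{uv}) and (\ref{scales}), the tails of $\psi$ are uniformly small in $L^1(\RR)$. Hence $\psi\to\psi_\infty$ in $L^1$, and $\tilde g$ converges uniformly. Thus $\tilde g(0)-2\tilde g(t)+\tilde g(2t)$ converges uniformly to
\[
\int\frac{(1-e^{-tE})^2}{2E}\rho({\rm d}E)\le\frac{t^2}2\int E\,\rho({\rm d}E)\le t^2 .\qedhere
\]
\end{proof}

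\begin{lemma}\label{kicklm}
There is a constant $C_3$ with the following property. Given a flat sequence, let $M\in\mathbb I$ be positive numbers such that $M/\mu_L$ is bounded. Then, along a subsequence,
\[
\Phi(M)\le C_3\big(r_LM^2+e_L\big).
\]
\end{lemma}

It is essential that $C_3$ does not depend on the bound for $M/\mu_L$.

\begin{proof}
Let $M\le K\mu_L$. By (\ref{gamma}), the functions $\tilde\gamma(t)=\gamma_L(T_Lt)/s_L$ are nonincreasing in $|t|$ and bounded by $C$, and their integrals are at most $C$. By Helly's theorem, we may assume that they converge pointwise to an integrable function $\tilde\gamma_\infty$.

We shall choose a large number $Y$, then a large power $\lambda$ of $\varkappa$, and then go far along the sequence. The constants $c,C$ do not depend on $K$, $Y$ or $\lambda$. Put
\[
B=\Lambda_n,\qquad\ell=L/\lambda,\qquad R=\lambda L,\qquad y=Y/(L\mu_L),
\]
so that $y^2Ls_L=Y^2$. Let $f$ be the source with $\omega(f)=yS_B(0)$. Expectations without an index refer, in this proof, to the state $\la\cdot\ra_R$. We estimate the total response
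\[
F(\tau)=\sum_{l\in\LL}\la\omega_l(\tau)\ra^f,
\]
which is finite by (\ref{ghs}).

\smallskip
\emph{Step 1. The response initially decreases at the rate predicted by linear response.} Divide $B$ into $\lambda$ blocks $B'$ of size $\ell$. Fix one of them and write $S=S_{B'}$. By (\ref{lower}) and (\ref{flat}), eventually $\la S(0)^2\ra\ge4c_1\ell s_\ell$ with a constant $c_1>0$. By (\ref{gamma}), $\la S(0)S(\tau)\ra\le C\ell s_\ell T_\ell/\tau$. We fix $\tau=CT_\ell$, with $C$ so large that $\la S(0)S(\tau)\ra\le c_1\ell s_\ell$.

For $0\le u\le y$, let $f_u$ be the source with $\omega(f_u)=yS_{B\setminus B'}(0)+uS(0)$, and let $\Xi(u)=\la e^{\omega(f_u)}\ra$. By (\ref{ghs}), at all times
\[
0\le\la S(\cdot)\ra^{f_u}\le\bar m:=y\ell\gamma_L(0).
\]
By (\ref{gamma}) and (\ref{scales}), $y\bar m\le CY^2/\lambda$ and $\bar m^2\le CY^2\lambda^{\delta/2-1}\ell s_\ell$. For large $\lambda$, we thus have $\Xi(u)/\Xi(y)\ge e^{-y\bar m}\ge1/2$ and $\bar m^2\le c_1\ell s_\ell$.

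Put $D=S(0)-S(\tau)$. By Proposition \ref{ineq}(i) and (ii),
\[
\la DS(0)\ra^{f_u}\ge\la S(0)^2\ra-\la S(0)S(\tau)\ra-\bar m^2\ge2c_1\ell s_\ell .
\]
Furthermore,
\[
\Xi(y)\la D\ra^f=\Xi(0)\la D\ra^{f_0}+\int_0^y\Xi(u)\la DS(0)\ra^{f_u}\dd u .
\]
The first term on the right is nonnegative by Proposition \ref{ineq}(iv). Hence $\la D\ra^f\ge c_1y\ell s_\ell$. We sum over the blocks $B'$. The sites outside $B$ give nonnegative contributions to $F(0)-F(\tau)$, again by (iv). Since $s_\ell=T_\ell/Z_\ell\ge s_RT_\ell/T_R$, we obtain
\begin{equation}\label{flux}
F(0)-F(\tau)\ge c_1yLs_\ell\ge c\,yLs_R\,\tau/T_R .
\end{equation}

\emph{Step 2. The response is as large as the linear one.} For $l\in\LL$, put $O_l=e^{yS_{B+l}}/\la e^{yS_B}\ra$ and $u_l=\log\la O_0O_l\ra$. By (\ref{ghs}) and (\ref{gamma}),
\[
0\le u_l\le y\la S_{B+l}\ra^f\le y^2\la S_BS_{B+l}\ra\le CY^2,\qquad\sum_lu_l\le yLF(0).
\]
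In a finite volume $\Lambda\supset\Lambda_N+B$, apply the Schwarz inequality to the vectors
\[
\big(1-e^{-\tau(H_\Lambda-E_\Lambda)}\big)S_{\Lambda_N}\Psi_\Lambda
\qquad\text{and}\qquad\sum_{l\in\Lambda_N}\big(O_l-\la O_l\ra_\Lambda\big)\Psi_\Lambda ,
\]
where $H_\Lambda$ has the interaction $J^R$. Let $\Lambda\uparrow\LL$, divide each scalar product by $|\Lambda_N|$, and let $N\to\infty$. All the correlations involved are nonnegative and summable, so we get
\[
\big[F(0)-F(\tau)\big]^2\le\big[g_R(0)-2g_R(\tau)+g_R(2\tau)\big]\sum_l\big(e^{u_l}-1\big).
\]
For fixed $\lambda$, the ratio $\tau/T_R$ is bounded below along the sequence. So Lemma \ref{freelm}, applied at the scale $R$, eventually bounds the first factor by $2s_R(\tau/T_R)^2$. With (\ref{flux}), this gives
\begin{equation}\label{olow}
\sum_l\big(e^{u_l}-1\big)\ge c\,y^2L^2s_R .
\end{equation}

We next count the $l$ with $u_l>1$. By (\ref{tail}), one can take $R_1=C(Y)L$ so large that $u_l\le y^2\la S_BS_{B+l}\ra_{R_1}+1/2$ for all $l$. Here $C(Y)$ denotes constants independent of $\lambda$. The number of $l$ with $u_l>1$ is then at most $2y^2L^2g_{R_1}(0)\le C(Y)L$. As $e^u-1\le2u$ on $[0,1]$, the left-hand side of (\ref{olow}) is at most $2yLF(0)+C(Y)L$. Its right-hand side is at least $cY^2\lambda^{\delta/4}L$. Consequently, for large $\lambda$,
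\begin{equation}\label{flow2}
F(0)\ge c_2\,yLs_R .
\end{equation}

\emph{Step 3. A steep potential would suppress the response.} In a finite volume, multiply the couplings between $B$ and its complement by $\sigma\in[0,1]$. For $\sigma=0$, the response outside $B$ vanishes. For every $\sigma$, Proposition \ref{ineq}(ii) and (i) give
\[
\la\omega(x);\omega(x')\omega(x'')\ra^f_\sigma\le
G_R(x-x')\la\omega(x'')\ra^f+G_R(x-x'')\la\omega(x')\ra^f .
\]
We integrate over $\sigma$, pass to infinite volume and use (\ref{geom}). The result is
\begin{equation}\label{fup}
F(0)\le yL\gamma_L(0)+CLr_L\int g_R(s)\,\sup_l\la\omega_l(s)\ra^f\dd s .
\end{equation}

Choose $h>0$ with $m_R(h)=M$. By Proposition \ref{ineq}(i) and (ii),
\[
\la\omega_l(s)\ra^f\le\la\omega_l(s)\ra^f_{R;h}\le M+y\,g_{R;h}(s).
\]
Also $\la\omega_l(s)\ra^f\le y\gamma_L(s)$, and $M/y\le Ks_L/Y$. Therefore
\[
\sup_l\la\omega_l(s)\ra^f\le y\,g_{R;h}(s)+y\min\big(Ks_L/Y,\ \gamma_L(s)\big).
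\]
We insert this into (\ref{fup}), use (\ref{uv}), (\ref{gh}) and $r_Ls_LT_L=1$, and compare with (\ref{flow2}). After division by $yLs_R$, we obtain
\[
c_2\le C\lambda^{-\delta/4}+C\frac{r_LM}h+C\int\min\Big(\frac KY,\tilde\gamma(t)\Big)\min\Big(1,\frac\lambda{|t|}\Big)\dd t .
\]
Since $\tilde\gamma(t)\le C/|t|$, dominated convergence applies to the last integral. Its limit along the sequence is at most $\int\min(K/Y,\tilde\gamma_\infty)\dd t$. This bound does not depend on $\lambda$, and it tends to zero as $Y\to\infty$.

We can thus choose $Y$, and then $\lambda$, so that the first and third terms together are eventually less than $c_2/2$. It follows that $h\le Cr_LM$. Finally, by (\ref{pot}),
\[
\Phi(M)\le P_R^*(M)+C_1e_R\le hM+C_1e_L .\qedhere
\]
\end{proof}

For $j\in\mathbb N$, call an index $n$ \emph{$j$-flat} if $n\ge j$ and $Z_{\varkappa^{n+j}}\le(1+1/j)Z_{\varkappa^{n-j}}$.

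\begin{corollary}\label{flatco}
For every $K>0$ there exists $j$, depending only on $K$, $\delta$ and the lattice, such that $\mathsf M(e_L)\ge K\mu_L$ whenever $n$ is $j$-flat.
\end{corollary}

\begin{proof}
Otherwise there is a flat sequence with $\mathsf M(e_L)<M:=K\mu_L$. Eventually $M\in\mathbb I$, since for the spin model $\mu_L\to0$. Then $\Phi(M)>e_L$. Apply Lemma \ref{kicklm} to the flat sequence with scales $\lambda L$, where $\lambda$ is a fixed power of $\varkappa$. Along a subsequence,
\[
e_L<C_3\big(r_{\lambda L}M^2+e_{\lambda L}\big)\le C\big(K^2\lambda^{-\delta}+\lambda^{-1}\big)e_L ,
\]
which is impossible for large $\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{masslm}]
Since $\delta>2/3$, we can fix $p$ with
\begin{equation}\label{pchoice}
\frac{2-\delta}{4+2\delta}<p<\frac14 .
\end{equation}
Write $e(n)=e_{\varkappa^n}$. By (\ref{scales}), $\varkappa\le e(n)/e(n+1)\le C_4$. Choose $A\ge\max(A_0,2)$ so large that $C_2A^{-1/4}\le(C_4A)^{-p}$. Take $j$ from Corollary \ref{flatco} with $K=\sqrt{2A}$, and call the $j$-flat indices simply flat. By Lemma \ref{lylm}, every flat $n$ satisfies
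\begin{equation}\label{step}
\mu_L\le\mathsf M\big(e(n)\big)\le(C_4A)^{-p}\,\mathsf M\big(Ae(n)\big).
\end{equation}

Let $\mathcal N_n$ be the number of indices in $[0,n]$ which are not flat. We sum $\log(Z_{\varkappa^{i+j}}/Z_{\varkappa^{i-j}})$ over $j\le i\le n$. Each increment of $\log Z$ is counted at most $2j$ times, so (\ref{zprop}) gives
\begin{equation}\label{count}
\mathcal N_n\le j+\frac{2j\log(Z_{\varkappa^{n+j}}/\mm)}{\log(1+1/j)}\le C+C\log(Z_L/\mm).
\end{equation}

Let $n$ be flat. Put $n_0=n$, and let $n_{i+1}$ be the largest flat index with $e(n_{i+1})\ge Ae(n_i)$. This decreasing sequence stops at some $n_N$. When the index decreases from $n_i$, the first value of $e$ which reaches $Ae(n_i)$ is at most $C_4Ae(n_i)$. Each further unit step towards $n_{i+1}$ starts at an index which is not flat. The same is true of the passage from $n_N$ to $0$. Hence
\[
e(0)\le(C_4A)^{N+1}C_4^{\mathcal N_n}e(n).
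\]
We iterate (\ref{step}), using the monotonicity of $\mathsf M$, and then apply (\ref{count}):
\[
\mu_L\le(C_4A)^{-pN}\mathsf M\big(e(0)\big)\le C'\big(C_4^{\mathcal N_n}e_L\big)^p\le C'Z_L^{C}L^{-p(1+\delta/2)} .
\]
On the other hand, $\mu_L\ge c'L^{-1/2+\delta/4}Z_L^{-1/4}$. By (\ref{pchoice}), $p(1+\delta/2)>1/2-\delta/4$. Therefore $Z_L\ge c'L^c$ for every flat $n$.

Now let $n$ be arbitrary. If $[n/2,n]$ contains a flat index, then $Z_L\ge c'L^{c/2}$ by the monotonicity of $Z_R$. If it does not, then $\mathcal N_n\ge n/2$, and (\ref{count}) gives a bound of the same form. The exponents depend only on $\delta$ and the lattice. By monotonicity, the bound extends from $R=\varkappa^n$ to all $R\ge1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKKK} S. Albeverio, Yu. Kondratiev, A. Kozak and Yu. Kozitsky, A hierarchical model of quantum anharmonic oscillators: critical point convergence. Commun. Math. Phys. {\bf 251} (2004), 1--25; arXiv:math-ph/0404041.

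\bibitem{AKK} S. Albeverio, Yu. Kondratiev and Yu. Kozitsky, Absence of critical points for a class of quantum hierarchical models. Commun. Math. Phys. {\bf 187} (1997), 1--18.

\bibitem{AKKR} S. Albeverio, Yu. Kondratiev, Yu. Kozitsky and M. R\"ockner, Euclidean Gibbs states of quantum lattice systems. Rev. Math. Phys. {\bf 14} (2002), 1335--1401.

\bibitem{Bj} J. E. Bj\"ornberg, Infrared bound and mean-field behaviour in the quantum Ising model. Commun. Math. Phys. {\bf 323} (2013), 329--366.

\bibitem{BFS} D. Brydges, J. Fr\"ohlich and A. Sokal, The random-walk representation of classical spin systems and correlation inequalities. II. The skeleton inequalities. Commun. Math. Phys. {\bf 91} (1983), 117--139.

\bibitem{DTR} N. Defenu, A. Trombettoni and S. Ruffo, Criticality and phase diagram of quantum long-range $O(N)$ models. Phys. Rev. B {\bf 96} (2017), 104432.

\bibitem{DSS} J. Ding, J. Song and R. Sun, A new correlation inequality for Ising models with external fields. Probab. Theory Relat. Fields {\bf 186} (2023), 477--492; arXiv:2107.09243.

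\bibitem{DB} A. Dutta and J. K. Bhattacharjee, Phase transitions in the quantum Ising and rotor models with a long-range interaction. Phys. Rev. B {\bf 64} (2001), 184106.

\bibitem{Dy} F. J. Dyson, Existence of a phase-transition in a one-dimensional Ising ferromagnet. Commun. Math. Phys. {\bf 12} (1969), 91--107.

\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, Phase transitions and reflection positivity. I. Commun. Math. Phys. {\bf 62} (1978), 1--34.

\bibitem{GJ} J. Glimm and A. Jaffe, {\it Quantum Physics. A Functional Integral Point of View}, 2nd ed. Springer, New York, 1987.

\bibitem{He} G. C. Hegerfeldt, Correlation inequalities for Ising ferromagnets with symmetries. Commun. Math. Phys. {\bf 57} (1977), 259--266.

\bibitem{Hu} T. Hutchcroft, Critical long-range percolation II: Low effective dimension. arXiv:2508.18808.

\bibitem{KS} Y. Kamijima and A. Sakai, Mean-field behavior of the quantum Ising susceptibility and a new lace expansion for the classical Ising model. arXiv:2501.06592.

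\bibitem{LFCD} Z. Li, Z. Fan, K. Chen and Y. Deng, Perturbative renormalization and universality diagram for long-range quantum criticality. arXiv:2606.22407.

\bibitem{MMS} A. Messager and S. Miracle-Sol\'e, Correlation functions and boundary conditions in the Ising ferromagnet. J. Stat. Phys. {\bf 17} (1977), 245--262.

\bibitem{Mo} C. Monthus, Dyson hierarchical quantum ferromagnetic Ising chain with pure or random transverse fields. J. Stat. Mech. (2015), P05026.

\bibitem{Ne} C. M. Newman, Inequalities for Ising models and field theories which obey the Lee--Yang theorem. Commun. Math. Phys. {\bf 41} (1975), 1--9.

\bibitem{Pa} R. Panis, Triviality of the scaling limits of critical Ising and $\varphi^4$ models with effective dimension at least four. arXiv:2309.05797.

\bibitem{Po} K. Pohlmeyer, The Jost--Schroer theorem for zero-mass fields. Commun. Math. Phys. {\bf 12} (1969), 204--211.

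\bibitem{Ro} J. Rong, Crossover duality for the quantum long-range Ising chain: perturbation theory around the short-range endpoint and a DMRG test. arXiv:2611.05284.

\bibitem{ST} S. Shiratani and S. Todo, Stochastic parameter optimization analysis of dynamical quantum critical phenomena in long-range transverse-field Ising chain. arXiv:2305.14121.

\bibitem{Si} B. Simon, Correlation inequalities and the mass gap in $P(\phi)_2$. I. Domination by the two point function. Commun. Math. Phys. {\bf 31} (1973), 127--136.

\bibitem{SG} B. Simon and R. B. Griffiths, The $(\phi^4)_2$ field theory as a classical Ising model. Commun. Math. Phys. {\bf 33} (1973), 145--164.

\bibitem{VZ} A. Verbeure and V. A. Zagrebnov, Phase transitions and algebra of fluctuation operators in an exactly soluble model of a quantum anharmonic crystal. J. Stat. Phys. {\bf 69} (1992), 329--359.

\end{thebibliography}

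\end{document}
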